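\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}

\newcommand{\V}{\mathcal{V}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\mathsc}[1]{{\normalfont\textsc{#1}}}
\newcommand{\opt}{\mathsc{Opt}}
\newcommand{\rand}{\mathsc{Rand}}
\newcommand{\boot}{\mathsc{Boot}}
\newcommand{\np}{\mathsf{NP}}
\newcommand{\zpp}{\mathsf{ZPP}}
\newcommand{\crp}{\mathsf{coRP}}
\newcommand{\Wh}{\widehat{W}}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\pos}{pos}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Optimal Algorithms for Ordered Weighted Committee Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

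\begin{document}
\maketitle

\begin{abstract}
We study the problem of electing $k$ out of $m$ candidates under an ordered weighted average (OWA) rule. Each voter sorts the winners from best to worst and adds up their ranks, or more general costs, with non-increasing weights. The goal is to minimize the average of this sum. The family contains the Chamberlin-Courant rule, the $s$-Borda rule, and the dissatisfaction version of every concave Thiele rule. Munagala, Shen, and Wang (EC 2021) asked how approximability depends on the weights.

We answer this question for all non-increasing weights, including weights that vary with $k$. The answer comes from one benchmark: the expected score of $k$ draws, \emph{with replacement}, from an optimal committee. We give a deterministic polynomial-time algorithm that matches this benchmark, and show that its approximation ratio, an explicit function of the weights, is best possible for every rule unless $\np=\zpp$. The lower bound holds for approval ballots and, when the weights are not super-polynomially small, for Borda ranks. It yields a one-line test for whether a rule has a constant-factor approximation.

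We then determine the best efficiently achievable $s$-Borda score, up to a factor of $1+\varepsilon$, over the entire range $1\le s<k$. It has order $s^{3/2}\sqrt{1-s/k}\cdot m/k$. All of our lower bounds follow from a single reduction that does not depend on the rule.
\end{abstract}

\section{Introduction}
In a multiwinner election, a set $\V$ of $n$ voters selects a committee of $k$ members from a set $\C$ of $m$ candidates. A central modeling choice is how many of the winners matter to a voter. Under the rule of Chamberlin and Courant~\cite{CC}, only her favorite winner counts. At the other extreme, all winners count equally. Rules that aim at proportional representation lie in between, and give each further representative a diminishing weight.

Ordered weighted average (OWA) rules~\cite{SFL} capture this spectrum. Voter $v$ has a cost $r_v(c)\ge0$ for each candidate $c$. With \emph{Borda costs}, $r_v(c)\in\{1,\ldots,m\}$ is the rank of $c$ in her preference order. With \emph{approval costs}, $r_v(c)\in\{0,1\}$. A rule is given by weights $w_1\ge\cdots\ge w_k\ge0$ with $w_1>0$. Let $r_v^{(i)}(T)$ be the $i^{\text{th}}$ smallest cost that $v$ assigns to a member of the committee $T$. The score of $T$ is
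\begin{equation}
\label{eq:score}
r_{\V}(T)=\frac1n\sum_{v\in\V}\sum_{i=1}^k w_i\, r_v^{(i)}(T),
\end{equation}
and $\opt$ denotes the smallest score of a committee. The \emph{$s$-Borda} rule uses Borda costs, with $s$ weights equal to $1$ and the others equal to $0$.

Earlier work shows that the complexity of minimizing Eq.~(\ref{eq:score}) is sensitive to the weights. Byrka, Skowron, and Sornat~\cite{BSS} gave a constant-factor approximation for harmonic weights, and ruled one out for the geometric weights $p^{i-1}$ with $p<1/e$. Munagala, Shen, and Wang~\cite{MSW} proved that for $1$-Borda, efficient algorithms cannot noticeably beat the score $\rand=\frac{m+1}{k+1}$ of a random committee, even when $\opt$ is far smaller. They asked for a map of the territory between smooth and concentrated weights, and conjectured a lower bound of $\Omega(s^{3/2})\cdot\rand$ for $s$-Borda. In this paper, we find the exact approximation threshold of every OWA rule, and the exact benchmark for $s$-Borda for every $s$.

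\subsection{Results for OWA Rules}
For $x\in\{0,\ldots,k\}$, define
\[
W(x)=\sum_{i>x}w_i,\qquad \Wh(x)=\E\big[W(\Bin(k,x/k))\big],\qquad \sigma_x=\sqrt{x(k-x)/k}.
\]
Thus $W(x)$ is the cost of a voter who approves exactly $x$ winners, and $\sigma_x$ is the standard deviation of $\Bin(k,x/k)$. Our results are stated in terms of two parameters, the \emph{resampling ratio} and the \emph{steepness}:
\[
\rho(w)=\max_{1\le x<k}\frac{\Wh(x)}{W(x)},\qquad S(w)=\max_{1\le x<k}\frac{\sigma_x w_x}{W(x)}.
\]
We take both to be infinite if $w_k=0$.

\paragraph{A Benchmark and an Algorithm.}
Given a committee $T$, draw $k$ of its members independently and uniformly at random, and score the resulting multiset by Eq.~(\ref{eq:score}), counting repetitions. Let $\boot(T)$ be the expected score. The name refers to the bootstrap in statistics. The multiset is not a legal committee, and we do not know which $T$ to resample. In Section~\ref{sec:alg}, we show that neither point is an obstacle.

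\begin{theorem}
\label{thm:alg}
There is a deterministic polynomial-time algorithm that, given any costs and any non-increasing weights, returns a committee of score at most $\min_T\boot(T)$. If $\rho(w)$ is finite, this score is at most $\rho(w)\cdot\opt$.
\end{theorem}

\paragraph{Matching Hardness.}
Our main result is that this one algorithm is optimal for every rule. A \emph{family} assigns to each $k$ a non-increasing rational weight vector $w^{(k)}$, computable in time polynomial in $k$. The vectors for different $k$ need not be related.

\begin{theorem}
\label{thm:ratio}
Fix a family and constants $1\le a<a'$, and assume $\np\ne\zpp$.
\begin{enumerate}
\item If $\rho(w^{(k)})\ge a'$ for all large $k$, then there is no polynomial-time $a$-approximation, even for approval costs.
\item Suppose there is a constant $C$ such that, for all large $k$, some $1\le x<k$ has $\Wh(x)\ge a'\big(W(x)+k^{-C}W(0)\big)$. Then there is no polynomial-time $a$-approximation for Borda costs either.
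\end{enumerate}
\end{theorem}

Small $k$ can be handled by enumeration. Hence, if $\rho(w^{(k)})$ has a limit, this limit is the approximation threshold of the rule, and a PTAS exists exactly when it equals $1$. The term $k^{-C}W(0)$ in the second part appears because ranks have only polynomial range. If the non-zero weights are within a polynomial factor of each other, the hypothesis of the first part implies that of the second for any smaller $a'$. Borda costs then have the same threshold as arbitrary costs.

\paragraph{Which Rules are Approximable?}
The resampling ratio is bounded exactly when the steepness is. This gives a simple test.

\begin{corollary}
\label{cor:dichotomy}
If $S(w^{(k)})$ is bounded, the rule has a constant-factor approximation. If $S(w^{(k)})\to\infty$, it has none, even for approval costs, unless $\np=\zpp$.
\end{corollary}

Table~\ref{tab:examples} lists some consequences, with calculations in Appendix~\ref{app:examples}. For decaying weights, the boundary lies at $e^{-\sqrt i}$, well before geometric decay. The last row interpolates between $s$-Borda and the rule with equal weights.

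\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l}
Weights $w_i$ & Approximation threshold\\ \hline
$k-i+1$ & $3/2$\\
$1/(i(i+1))$ & $\frac32(1-e^{-2})\approx1.297$\\
$\exp(-i^{\gamma})$, where $0<\gamma\le1$ & finite for $\gamma\le1/2$; infinite for $\gamma>1/2$\\
$1$ for $i\le s$, and $\xi\in(0,1]$ for $i>s$ & finite for $\xi=\Omega\big(\frac{\sigma_s}{k-s}\big)$; infinite for $\xi=o\big(\frac{\sigma_s}{k-s}\big)$
\end{tabular}
\caption{Examples. Each entry holds for arbitrary, approval, and Borda costs.}
\label{tab:examples}
\end{table}

\paragraph{The Reduction.}
Tight hardness results for coverage problems~\cite{Feige,DMMS,BFF} hide a solution that covers each element a constant number of times, and show that efficient algorithms can only achieve Poisson counts. This does not suffice here, for two reasons. First, the worst value of $x$ may be of order $k$, where the Poisson distribution gives the wrong answer. In the first row of Table~\ref{tab:examples}, the worst value is $k-1$, and the Poisson ratio is $\Theta(k)$. Second, errors must be small compared to $W(x)$, which may be a vanishing fraction of the total weight.

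In Section~\ref{sec:perm}, we deal with the first issue by hiding a \emph{permutation}. Every voter sorts the candidates into $k$ bins, and the hidden committee has one member in each bin. We show that, up to a small error, efficient algorithms cannot load the bins more evenly than random balls do, in the sense of majorization. The voter then orders the bins at random. The number of winners in her first $x$ bins is the sum of a sample from the load vector, and such sums respect majorization. This gives a comparison with $\Bin(k,x/k)$ for all $x$ at once, with error a small multiple of $\sigma_x$.

In Section~\ref{sec:ratio}, we deal with the second issue. If the weights are steep at some $x$, then typical fluctuations around that $x$ already prove hardness. Otherwise, $W$ grows at most exponentially on the scale $\sigma_x$, and the error of the reduction is negligible.

\subsection{Results for the $s$-Borda Score}
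For $s<k$, the $s$-Borda rule has infinite steepness, so the natural guarantee is additive. Borda costs offer a second resource besides resampling, since uniformly random candidates have reasonable ranks. We show that it is optimal to divide the seats between the two. Let $U_\ell$ be uniform on $\{0,\ldots,\ell\}$, and define, with the two random variables independent,
\[
\beta(s,k)=\min_{0\le\ell\le k}\ \E\big[\big(s-\Bin(k-\ell,s/k)-U_\ell\big)_+\big].
\]

\begin{theorem}
\label{thm:sborda}
Consider the $s$-Borda rule with $1\le s<k$.
\begin{enumerate}
\item A deterministic polynomial-time algorithm achieves score at most $\opt+s^2/2+(m+1)\beta(s,k)$.
\item Let $s=s(k)$ be computable in time polynomial in $k$, and let $\varepsilon\in(0,1)$ be a constant. Unless $\np=\zpp$, no polynomial-time algorithm distinguishes $\opt\le(m/k)^{\varepsilon}$ from $\opt\ge(1-\varepsilon)(m+1)\beta(s,k)$.
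\end{enumerate}
\end{theorem}

The term $s^2/2$ is always less than $\opt$. We also show that
\[
(m+1)\beta(s,k)=\Theta\Big(s^{3/2}\sqrt{1-s/k}\Big)\cdot\rand .
\]
The conjecture of~\cite{MSW} therefore holds whenever $s/k$ is bounded away from $1$, and the benchmark is of smaller order beyond that range. The previous upper bound, which assumed $k=\omega(s^{3/2})$, was $3\cdot\opt+O(s^{3/2}\log s)\cdot\rand$~\cite{MSW}. For $s\ge k/2$, the minimum in $\beta$ is attained at $\ell=0$, so random candidates no longer help in the worst case.

\subsection{Related Work}
OWA rules were introduced in~\cite{SFL}, and belong to the committee scoring rules of~\cite{EFSS}. The dissatisfaction version of Chamberlin-Courant was shown to have no constant-factor approximation in~\cite{SFS}. Besides the results mentioned above, the work of~\cite{BSS} proves inapproximability when only a fixed fraction of the weights is non-zero.

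The closest techniques come from the \emph{maximization} problem. Feige~\cite{Feige} proved the threshold $1-1/e$ for maximum coverage. Tight bounds followed for multi-coverage~\cite{BFGG}, for Proportional Approval Voting~\cite{DMMS}, and for every fixed sublinear concave function~\cite{BFF}. The threshold in~\cite{BFF} is a Poisson ratio, of which $\rho(w)$ is a binomial analogue for minimization. From these works we take the use of the convex order, the starting problem of our reduction, and the idea of placing a partition gadget on each constraint. The hidden permutation and the majorization argument are what allow the coverage level and the rule to vary with $k$.

Our algorithm is assembled from known ideas. Optimizing directly over the outcome of a sampling procedure is the convex rounding approach of~\cite{DRY}. Our rounding step derandomizes pivotal sampling~\cite{DT}, also known as dependent rounding~\cite{Srinivasan}. Its comparison with the binomial distribution can also be deduced from~\cite{BJ} and~\cite{Hoeffding}; we give a direct proof. Reserving seats for random candidates in $s$-Borda is due to~\cite{MSW}.

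\section{Preliminaries}
We assume $k\ge2$, and write $[k]=\{1,\ldots,k\}$ and $z_+=\max(z,0)$. For a set or multiset $T$ of candidates, let $N_v(T,t)$ be the number of members whose cost for $v$ is at most $t$. Since $r_v^{(i)}(T)>t$ exactly when $N_v(T,t)<i$, we have, for $|T|=k$,
\begin{equation}
\label{eq:layers}
r_{\V}(T)=\frac1n\sum_{v\in\V}\int_0^\infty W\big(N_v(T,t)\big)\,\mathrm{d}t .
\end{equation}
For Borda costs, the integral is a sum over $t=0,\ldots,m-1$. Put $w_{k+1}=0$ and $\mu_j=w_j-w_{j+1}\ge0$. Then
\begin{equation}
\label{eq:hinge}
W(x)=\sum_{j=1}^k\mu_j\,(j-x)_+,\qquad \Wh(x)=\sum_{j=1}^k\mu_jH_j(x),\qquad\text{where } H_j(x)=\E\big[(j-\Bin(k,x/k))_+\big].
\end{equation}
In particular, $W$ is convex and non-increasing.

We use two standard facts about a convex function $f$ on the integers. First, $\E[f(\Bin(q,p))]$ is convex in $p$, since its second derivative is a non-negative combination of second differences of $f$. For bounded $f$, the same holds for $\E[f(\Poi(y))]$ as a function of $y$. Second, if $Z$ is a sum of $q$ independent Bernoulli variables and $\E[Z]=qp$, then $\E[f(Z)]\le\E[f(\Bin(q,p))]$~\cite{Hoeffding}. We also need the following estimates.

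\begin{lemma}[Proved in Appendix~\ref{app:binomial}]
\label{lem:binomial}
Let $1\le x<k$ and $Z\sim\Bin(k,x/k)$. Then $\sigma_x^2\ge1/2$ and $\sigma_x/5\le H_x(x)\le\sigma_x/2$. Further, $\E[e^{\theta(x-Z)/\sigma_x}]\le\exp(\theta^2e^{2\theta})$ for all $\theta\ge0$.
\end{lemma}

Our reductions are randomized. They never fail on ``YES'' instances, and fail with probability at most $1/5$ on ``NO'' instances. A polynomial-time algorithm for the target problem then gives $\np\subseteq\crp$, which implies $\np=\zpp$.

\section{An Algorithm Matching the Benchmark}
\label{sec:alg}
We work in a slightly more general setting, which we will reuse in Section~\ref{sec:sborda}. We are given $1\le q\le m$, a list of sets $B\subseteq\C$, and for each of them a convex function $f_B$ on $\{0,\ldots,q\}$. For a multiset $T$ of $q$ candidates, let $f(T)=\sum_Bf_B(|T\cap B|)$, counting repetitions. For $y\in[0,1]^{\C}$ with $\sum_cy_c=q$, let
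\[
F(y)=\sum_B\E\big[f_B\big(\Bin(q,y(B)/q)\big)\big],\qquad\text{where } y(B)=\sum_{c\in B}y_c .
\]
This is the expected value of $f$ on $q$ independent draws from the distribution $y/q$.

\begin{lemma}
\label{lem:round}
Given $\eta>0$, we can deterministically find a set $T$ of $q$ distinct candidates with $f(T)\le\min_yF(y)+\eta$, in time polynomial in the input size and $\log(1/\eta)$.
\end{lemma}
\begin{proof}
The function $F$ is an explicit convex polynomial on a polytope, so the ellipsoid method finds a feasible $y$ whose value is within $\eta$ of the minimum. We round this $y$ without loss.

Lay out the candidates as consecutive intervals of lengths $y_c$ in $[0,q]$. For $i\in[q]$, let $z_i$ be the distribution of the candidate covering a uniform point of $[i-1,i]$. Let $\Phi$ be the expected value of $f$ when seat $i$ is drawn from $z_i$, independently across seats. Each $|T\cap B|$ is then a sum of $q$ independent Bernoulli variables with mean $y(B)$. Hence $\Phi\le F(y)$, and $\Phi$ can be computed by dynamic programming.

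We fix the seats in order, without increasing $\Phi$, and maintain two properties that hold initially:
\begin{itemize}
\item A candidate in a fixed seat has no mass in any other seat.
\item Every candidate has total mass at most $1$, and lies in one seat or in two consecutive seats. Two consecutive seats share at most one candidate.
\end{itemize}
Let $i$ be the first unfixed seat. If it shares no candidate with a later seat, we fix it to the best candidate in its support. This does not increase $\Phi$, which is linear in $z_i$.

Otherwise, seats $i$ and $i+1$ share a candidate $c$, with masses $p,p'>0$ and $p+p'\le1$. Let $J$ and $J'$ be independent draws from $z_i$ and $z_{i+1}$, each conditioned on not being $c$. Consider the following random update. Draw $J$, and then:
\begin{enumerate}
\item With probability $\frac{1-p-p'}{1-p'}$, fix seat $i$ to $J$.
\item With probability $\frac{p}{1-p'}$, fix seat $i$ to $c$, and transfer the mass $p'$ of $c$ in $z_{i+1}$ to $J$.
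\end{enumerate}
Both outcomes preserve the two properties. After the update, the unordered pair in the two seats is $\{J,J'\}$, $\{c,J'\}$, or $\{J,c\}$, with overall probabilities $1-p-p'$, $p$, and $p'$ respectively. Comparing this with independent draws, the expected decrease in $\Phi$ is
\[
pp'\cdot\E\big[f(R+c+c)-f(R+c+J')-f(R+J+c)+f(R+J+J')\big],
\]
where $R$ is the multiset in the other seats. Fix a set $B$. If $J$ or $J'$ lies on the same side of $B$ as $c$, the four terms for $B$ cancel. Otherwise, they form a second difference of $f_B$, which is non-negative. Therefore one of the at most $2m$ outcomes does not increase $\Phi$, and we choose it. When all seats are fixed, they hold distinct candidates and $f(T)=\Phi\le F(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
By Eq.~(\ref{eq:layers}), the score has the form $f(T)$ with $q=k$. The sets $B$ are the prefixes of the voters' orders, and each $f_B$ is a non-negative multiple of $W$. If $y$ is the indicator vector of a committee $T$, then
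\[
F(y)=\boot(T)=\frac1n\sum_{v\in\V}\int_0^\infty\Wh\big(N_v(T,t)\big)\,\mathrm{d}t .
\]
All scores and all values of $\boot$ have a common denominator with polynomially many bits. Taking $\eta$ below its reciprocal, Lemma~\ref{lem:round} returns a committee of score at most $\min_T\boot(T)$. Finally, $\Wh=W$ at $0$ and at $k$, and $\rho(w)\ge1$ by Jensen's inequality. So $\Wh\le\rho(w)W$ everywhere, and $\boot(T)\le\rho(w)\,r_\V(T)$ for every $T$.
\end{proof}

\section{Hardness of Finding a Hidden Permutation}
\label{sec:perm}
This section contains the reduction behind all of our lower bounds. It produces a set $\K$ of \emph{critical} candidates and, for each voter $v$, a map $\pos_v:\K\to[k]$. For $T\subseteq\K$, we write $M_v(T,x)=|\{c\in T:\pos_v(c)\le x\}|$.

\begin{theorem}
\label{thm:perm}
For all constants $\delta>0$ and $k_0$, there is a randomized polynomial-time reduction from an $\np$-hard problem that outputs $k\ge k_0$, a set $\K$ with $|\K|\ge k$, and maps $(\pos_v)_{v\in\V}$, with the following properties.
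\begin{itemize}
\item On a ``YES'' instance, there is always a set $T^*\subseteq\K$ that every $\pos_v$ maps bijectively onto $[k]$.
\item On a ``NO'' instance, with probability at least $9/10$, all $T\subseteq\K$ with $|T|\le k$, all $1\le x<k$, and all integers $j\le k$ satisfy
\begin{equation}
\label{eq:sound}
\frac1n\sum_{v\in\V}\big(j-M_v(T,x)\big)_+\ \ge\ \E\big[\big(j-\Bin(|T|,x/k)\big)_+\big]-\delta\sigma_x .
\end{equation}
\end{itemize}
\end{theorem}

We reduce from a multi-prover version of Label Cover.

\begin{definition}
An instance of $h$-ary \textsc{Label Cover} consists of a regular $h$-uniform hypergraph $(U,E)$, and a projection $\pi_{e,u}:[L]\to[R]$ for each edge $e$ and vertex $u\in e$. Given a labeling $\lambda:U\to[L]$, an edge $e$ is \emph{strongly satisfied} if the $h$ values $\pi_{e,u}(\lambda(u))$, for $u\in e$, are all equal. It is \emph{weakly satisfied} if some two of them are equal.
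\end{definition}

\begin{lemma}[\cite{DMMS}; see {\cite[Section 3]{BFF}}]
\label{lem:lc}
For all constants $h\ge2$ and $\gamma>0$, it is $\np$-hard to distinguish ``YES'' instances, where some labeling strongly satisfies every edge, from ``NO'' instances, where no labeling weakly satisfies more than a $\gamma$ fraction of the edges.
\end{lemma}

Taking disjoint copies preserves both cases, so we may assume that the instance is as large as we like.

\paragraph{Construction.}
Let $d$ be the degree of the hypergraph. Number the edges at each vertex by $\mathbb{Z}_d$, and the vertices of each edge by $\mathbb{Z}_h$. A \emph{seat} is a pair in $U\times\mathbb{Z}_d$, and a \emph{bin} is a pair in $E\times\mathbb{Z}_h$. There are $k=d|U|=h|E|$ of each. A critical candidate is a seat together with a label, so $\K=U\times\mathbb{Z}_d\times[L]$. A random voter is generated in three steps, with all choices uniform and independent.
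\begin{enumerate}
\item For each vertex $u$, choose a shift $\theta_u\in\mathbb{Z}_d$. Send the seat $(u,g)$, with all of its candidates, to the edge numbered $g+\theta_u$ at $u$. Each edge receives exactly one seat from each of its vertices.
\item For each edge $e$ and each $b\in[R]$, choose a rotation $\phi_{e,b}\in\mathbb{Z}_h$. Suppose the candidate $(u,g,\lambda)$ was sent to $e$, the vertex $u$ has number $i$ in $e$, and $\pi_{e,u}(\lambda)=b$. Place this candidate in the bin $(e,i+\phi_{e,b})$.
\item Choose a bijection from the bins to $[k]$. Let $\pos_v(c)$ be the image of the bin of $c$.
\end{enumerate}
The reduction outputs $n$ independent voters, for a polynomial $n$ chosen below.

On a ``YES'' instance with labeling $\lambda$, let $T^*=\{(u,g,\lambda(u)):u\in U,\ g\in\mathbb{Z}_d\}$. The $h$ members of $T^*$ sent to an edge have the same projection. They are rotated by the same amount, and so fill its $h$ bins. This proves the first part of Theorem~\ref{thm:perm}.

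\subsection{The Loads of the Bins}
Fix a ``NO'' instance and a set $T\subseteq\K$ of size $\kappa k$, where $\kappa\le1$. The set may contain many candidates from one seat. Let $X\in\mathbb{Z}^k$ record the number of members of $T$ in each bin after the first two steps. Independently, let $P\in\mathbb{Z}^k$ be the load vector of $|T|$ balls thrown uniformly into $k$ bins. Since $X$ and $P$ have the same sum, we can define, for real $t$,
\[
D_t=\sum_{i}\big[(P_i-t)_+-(X_i-t)_+\big]=\sum_{i}\big[(t-P_i)_+-(t-X_i)_+\big],\qquad \Delta=\max_tD_t\ge0 .
\]
The vector $X$ majorizes $P$ exactly when $\Delta=0$. We show that this nearly holds.

\begin{lemma}
\label{lem:loads}
For every $\eta>0$, there are constants $h$ and $\gamma$ such that $\E[\Delta]\le\eta k$, for all large enough ``NO'' instances and all $T$.
\end{lemma}
\begin{proof}
Let $A$ and $\Lambda$ be large integers. The function $t\mapsto D_t$ is piecewise linear with integer breakpoints, and vanishes for $t\le0$. Therefore
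\begin{equation}
\label{eq:delta}
\Delta\le\sum_i(P_i-A)_++\sum_{t=1}^A(D_t)_+ .
\end{equation}
Since $(P_i-A)_+\le P_i^2/A$ and $\E[P_i^2]\le2$, the first sum has expectation at most $2k/A$.

Let $n_e$ be the number of members of $T$ sent to the edge $e$. Call $e$ \emph{heavy} if $n_e>\Lambda h$. Call it \emph{bad} if it is not heavy, and two of these members come from different seats and have the same projection. Call it \emph{good} otherwise. These types depend only on the shifts $\theta$.

We first show that few edges are bad. Define a random labeling as follows. Each vertex independently picks a uniform seat of its own, and then takes the label of a uniform member of $T$ in that seat, or an arbitrary label if there is none. For a fixed edge $e$, the seats picked by its vertices have the same joint distribution as the seats sent to $e$ in the first step. If they would make $e$ bad, the labeling weakly satisfies $e$ with probability at least $(\Lambda h)^{-2}$. Since we have a ``NO'' instance, the fraction $\nu$ of bad edges satisfies $\E[\nu]\le\Lambda^2h^2\gamma$.

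Now fix $\theta$ and $t\in[A]$. Let $\psi_t(y)=\E[(t-\Poi(y))_+]$, which is convex and non-increasing in $y$. A Bernoulli variable and a Poisson variable of mean $p$ can be coupled at expected distance $2(e^{-p}-1+p)\le p^2$. Thus
\begin{equation}
\label{eq:lecam}
\big|\E[(t-\Bin(q,p))_+]-\psi_t(qp)\big|\le qp^2 .
\end{equation}
Consider a bin $i$ of an edge $e$. There are three cases.
\begin{itemize}
\item Suppose $e$ is good. Group the $n_e$ members by projection. Each group lies in one seat, and lands in bin $i$ as a whole with probability $1/h$, independently of the other groups. Letting the members of a group land independently cannot increase the expectation of a convex function $f$ of the load, since $f(I_1+\cdots+I_q)\le\frac1q\sum_{l}f(qI_l)$. By Eq.~(\ref{eq:lecam}), $\E[(t-X_i)_+\mid\theta]\ge\psi_t(n_e/h)-n_e/h^2$.
\item If $e$ is heavy, then $(t-X_i)_+\ge0\ge\psi_t(n_e/h)-\psi_A(\Lambda)$.
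\item If $e$ is bad, then $(t-X_i)_+\ge0\ge\psi_t(n_e/h)-A$.
\end{itemize}
The average of $n_e/h$ over the edges is $\kappa$. Summing over the bins and applying Jensen's inequality gives
\[
\E\Big[\sum_i(t-X_i)_+\ \Big|\ \theta\Big]\ge k\Big(\psi_t(\kappa)-\frac1h-\psi_A(\Lambda)-A\nu\Big).
\]
On the other hand, $\E[\sum_i(t-P_i)_+]\le k\psi_t(\kappa)+1$ by Eq.~(\ref{eq:lecam}).

Both sums are concentrated. Given $\theta$, the edges contribute independently to the first sum, each at most $hA$. Its conditional variance is therefore at most $khA^2$. Moving one ball changes the second sum by at most $1$, so its variance is at most $k$ by the Efron--Stein inequality. Hence
\[
\E[(D_t)_+]\le k\Big(\frac1h+\psi_A(\Lambda)+A\Lambda^2h^2\gamma\Big)+1+\sqrt{k(hA^2+1)} .
\]
We substitute this into Eq.~(\ref{eq:delta}), and note that $\psi_A(\Lambda)\to0$ as $\Lambda\to\infty$. Choosing first $A$, then $\Lambda$ and $h$, then $\gamma$, and finally a lower bound on $k$ gives $\E[\Delta]\le\eta k$.
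\end{proof}

\subsection{From Loads to Prefixes}
For $Y\in\mathbb{R}^k$, let $G(Y)=\E[(j-\sum_{i\in I}Y_i)_+]$, where $I$ is a uniformly random set of $x$ bins. By the third step of the construction, the left side of Eq.~(\ref{eq:sound}) has expectation $\E[G(X)]$. Also, $\sum_{i\in I}P_i$ is distributed as $\Bin(|T|,x/k)$, so the first term on the right side is $\E[G(P)]$.

\begin{lemma}
\label{lem:prefix}
If $\E[\Delta]\le\eta k$, then $\E[G(X)]\ge\E[G(P)]-3\eta^{1/4}\sigma_x$.
\end{lemma}
\begin{proof}
Fix $X$ and $P$. We construct a vector $Q$ that is close to $P$ and is majorized by $X$. If $\Delta\ge\sum_i(P_i-\kappa)_+$, let every $Q_i$ equal $\kappa$. This constant vector is majorized by $X$. Otherwise, choose $\alpha\le\kappa\le\alpha'$ with
\[
\sum_i(\alpha-P_i)_+=\sum_i(P_i-\alpha')_+=\Delta,
\]
and let $Q_i$ be the point of $[\alpha,\alpha']$ nearest to $P_i$. Then $Q$ has the same sum as $X$. The quantity $\sum_i(Q_i-t)_+$ equals $\sum_i(X_i-t)$ for $t<\alpha$, equals $\sum_i(P_i-t)_+-\Delta$ for $t\in[\alpha,\alpha']$, and equals $0$ for $t>\alpha'$. In each range it is at most $\sum_i(X_i-t)_+$, so $X$ majorizes $Q$ here as well.

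It follows that $Q$ is a convex combination of permutations of $X$~\cite{MOA}. Since $G$ is convex and symmetric, $G(X)\ge G(Q)$.

Let $Y=P-Q$. Its entries sum to zero, so $\sum_{i\in I}Y_i$ has mean zero and variance $\sigma_x^2\|Y\|_2^2/(k-1)$. Therefore
\[
G(Q)\ge G(P)-\sigma_x\|Y\|_2/\sqrt{k-1}.
\]
In both cases of the construction, $\|Y\|_1\le2\Delta$ and $|Y_i|\le|P_i-\kappa|$. We now take expectations over $X$ and $P$. We have $\E[|P_i-\kappa|^3]\le\E[P_i^3]+1\le6$, so the Cauchy-Schwarz inequality gives
\[
\E\big[\|Y\|_2^2\big]\le\sqrt{\E\big[\|Y\|_1\big]\cdot\E\big[\|Y\|_3^3\big]}\le k\sqrt{12\eta}.
\]
Since $k/(k-1)\le2$, the expected loss is at most $\sqrt2\,(12\eta)^{1/4}\sigma_x\le3\eta^{1/4}\sigma_x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perm}]
It remains to treat ``NO'' instances. Choose $\eta$ with $3\eta^{1/4}\le\delta/2$, and take $h$ and $\gamma$ from Lemma~\ref{lem:loads}. By Lemma~\ref{lem:prefix}, Eq.~(\ref{eq:sound}) holds in expectation with $\delta/2$ in place of $\delta$. The inequality is trivial for $j\le0$, which leaves at most $2^{|\K|}k^2$ triples $(T,x,j)$. For each of them, the left side is an average of $n$ independent variables in $[0,k]$. By Hoeffding's inequality and a union bound, some $n=O(k^2|\K|/\delta^2)$ ensures that, with probability at least $9/10$, all of these averages are within $\delta/4\le\delta\sigma_x/2$ of their means.
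\end{proof}

\section{The Approximation Threshold of OWA Rules}
\label{sec:ratio}
Define
\[
W_\delta(x)=\sum_{j=1}^k\mu_j\big(H_j(x)-\delta\sigma_x\big)_+ .
\]
Whenever Eq.~(\ref{eq:sound}) holds, Eq.~(\ref{eq:hinge}) shows that every $T\subseteq\K$ of size $k$ satisfies
\begin{equation}
\label{eq:wdelta}
\frac1n\sum_{v\in\V}W\big(M_v(T,x)\big)\ge W_\delta(x).
\end{equation}
For a particular $x$, the value $W_\delta(x)$ can be far below $\Wh(x)$, because $\Wh(x)$ may come mostly from rare events. We show that in this case, some other $x$ certifies hardness.

\subsection{Controlling Rare Events}
Fix $\zeta\ge0$ and write $W^+=W+\zeta$. We will use $\zeta=0$ for approval costs and $\zeta>0$ for Borda costs.

\begin{lemma}
\label{lem:growth}
Suppose $\sigma_iw_i\le S\cdot W^+(i)$ for all $1\le i<k$. Then for all $1\le x<k$ and $0\le z\le x$,
\[
W^+(z)\le W^+(x)\cdot e^{2S(x-z)/\sigma_x}.
\]
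\end{lemma}
\begin{proof}
We have $W^+(i-1)=W^+(i)+w_i\le W^+(i)\,e^{S/\sigma_i}$. For $i\le x$, we also have $\sigma_i\ge\sigma_x\sqrt{i/x}$. The claim follows by multiplying over $i=z+1,\ldots,x$, since
\[
\sum_{i=z+1}^x\sqrt{x/i}\le2\sqrt x\,(\sqrt x-\sqrt z)\le2(x-z).\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:robust}
For all $a\ge1$ and $\varepsilon>0$, there is a $\delta>0$, independent of $k$, $w$, and $\zeta$, with the following property. If $W_\delta(x)\le aW^+(x)$ for all $1\le x<k$, then $\Wh(x)\le(a+\varepsilon)W^+(x)$ for all $1\le x<k$.
\end{lemma}
\begin{proof}
Take $\delta\le1/10$. For $j\ge x$, Lemma~\ref{lem:binomial} gives $H_j(x)\ge\sigma_x/5$. Since $\sum_{j\ge x}\mu_j=w_x$, we get $W_\delta(x)\ge\sigma_xw_x/10$. So the hypothesis of Lemma~\ref{lem:growth} holds with $S=10a$.

Fix $x$ and a constant $A>0$. Let $i$ be the smallest positive integer exceeding $x-A\sigma_x$, so that $i\le x$. Then
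\[
\Wh(x)-W_\delta(x)=\sum_j\mu_j\min\big(H_j(x),\delta\sigma_x\big)\le\delta\sigma_xw_i+\sum_{j<i}\mu_jH_j(x).
\]
For the first term, $x-i\le A\sqrt x$ gives $\sqrt x-\sqrt i\le A$. Hence $\sigma_x/\sigma_i\le\sqrt{x/i}\le1+A$, and
\[
\delta\sigma_xw_i\le\delta(1+A)S\cdot W^+(i)\le\delta(1+A)Se^{2SA}\cdot W^+(x).
\]
For the second term, let $Z\sim\Bin(k,x/k)$. For $1\le j<i$, the value $(j-Z)_+$ is non-zero only if $x-Z>A\sigma_x$. By Lemma~\ref{lem:growth},
\[
\sum_{j<i}\mu_jH_j(x)\le\E\big[W(Z)\cdot\mathbf{1}[x-Z>A\sigma_x]\big]\le e^{-A}\,\E\big[e^{(2S+1)(x-Z)/\sigma_x}\big]\cdot W^+(x).
\]
By Lemma~\ref{lem:binomial}, the last expectation is bounded by a function of $S$. We choose $A$ to make the second term at most $\frac\varepsilon2W^+(x)$, and then $\delta$ to do the same for the first.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ratio}}
Let $\varepsilon=(a'-a)/2$, take $\delta$ from Lemma~\ref{lem:robust}, and apply the reduction of Theorem~\ref{thm:perm} with a large $k_0$. Set $\zeta=0$ for the first part of the theorem, and $\zeta=k^{-C}W(0)$ for the second. Since $\Wh(x)>0$ for $x<k$, the hypothesis gives an $x$ with $\Wh(x)>(a+\varepsilon)W^+(x)$. By Lemma~\ref{lem:robust}, there is an index $1\le x^*<k$ with
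\begin{equation}
\label{eq:witness}
W_\delta(x^*)>a\big(W(x^*)+\zeta\big).
\end{equation}
We build one election for each $1\le x<k$, so we never need to compute $x^*$. In election $x$, we say that $v$ \emph{likes} a critical candidate $c$ if $\pos_v(c)\le x$.

\paragraph{Approval Costs.}
The candidate set is $\K$. A voter has cost $0$ for the candidates she likes and cost $1$ for the others. Run the supposed $a$-approximation on every election, and answer ``YES'' if, for each $x$, it returns a score of at most $aW(x)$. On a ``YES'' instance, $T^*$ has score exactly $W(x)$, so we always answer correctly. On a ``NO'' instance, with probability at least $9/10$, Eqs.~(\ref{eq:wdelta}) and~(\ref{eq:witness}) show that every committee in election $x^*$ has score above $aW(x^*)$. This gives $\np\subseteq\crp$.

\paragraph{Borda Costs.}
Replicate all voters equally, so that $n\ge2k^{C+1}$. Give each voter her own block of $M=\lceil2a|\K|k^C\rceil$ dummy candidates. She ranks first the critical candidates she likes, then her own block, then the other critical candidates, and last the other blocks. On a ``YES'' instance, $x$ members of $T^*$ have rank at most $|\K|$, and the others have rank at most $|\K|+M$. Thus
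\[
\opt\le|\K|\,W(0)+M\,W(x).
\]

On a ``NO'' instance, assume Eq.~(\ref{eq:sound}) holds, and consider any committee $T$ in election $x^*$. Extend $T\cap\K$ to a set $T'\subseteq\K$ of size $k$. At most $k$ voters have a member of $T$ in their own block. Any other voter $v$ gives rank greater than $M$ to all members of $T$ except the critical ones she likes, so her cost is at least $M\cdot W(M_v(T',x^*))$. Since $kW(0)/n\le\zeta/2$, Eqs.~(\ref{eq:wdelta}) and~(\ref{eq:witness}) give
\[
r_\V(T)\ge M\Big(W_\delta(x^*)-\frac\zeta2\Big)>M\Big(aW(x^*)+\frac\zeta2\Big)\ge a\big(|\K|\,W(0)+M\,W(x^*)\big).
\]
An $a$-approximation therefore separates the two cases as before. \qed

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
By Theorems~\ref{thm:alg} and~\ref{thm:ratio}, it suffices to show that whenever $S=S(w)$ is finite,
\[
S/5\le\rho(w)\le1+\exp\big(4S^2e^{4S}\big).
\]
The lower bound holds since $\Wh(x)\ge w_xH_x(x)\ge\sigma_xw_x/5$. For the upper bound, Lemma~\ref{lem:growth} and the monotonicity of $W$ give $W(z)\le W(x)\big(1+e^{2S(x-z)/\sigma_x}\big)$ for every $z$. Now take $z\sim\Bin(k,x/k)$ and apply Lemma~\ref{lem:binomial}.
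\end{proof}

\section{The $s$-Borda Score}
\label{sec:sborda}
In this section, $W(x)=(s-x)_+$ and the costs are ranks. We use the following fact twice. Choose a uniformly random subset of size $\ell$ from $[M]$, and let $Y_t$ count its elements in $[t]$. Then
\begin{equation}
\label{eq:gaps}
\sum_{t=0}^M\Pr[Y_t=i]=\frac{M+1}{\ell+1}\qquad\text{for all } 0\le i\le\ell .
\end{equation}
Indeed, the chosen elements, together with $0$ and $M+1$, define $\ell+1$ exchangeable gaps of total length $M+1$. The left side is the expected length of one of them.

\subsection{Upper Bound}
\begin{proof}[Proof of Theorem~\ref{thm:sborda}, first part]
Let $\ell$ attain the minimum in $\beta(s,k)$, and put $q=k-\ell$ and $M=m-q$. We first choose a set $T_1$ of $q$ candidates, and then add a uniformly random set of $\ell$ of the other $M$ candidates.

Consider a voter and the prefix of her ranking of length $t+s-1$, where $t\ge0$. If it contains $s$ members of $T_1$, it contributes nothing to Eq.~(\ref{eq:layers}). Otherwise, it contains at least $t$ of the other candidates, and in particular $t\le M$. Each of the $s-1$ shorter prefixes contributes at most $s$. So the expected score is at most $s(s-1)+f(T_1)$, where
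\[
f(T_1)=\frac1n\sum_{v\in\V}\ \sum_{t=0}^{\min(M,\,m-s)}\E\big[\big(s-N_v(T_1,t+s-1)-Y_t\big)_+\big].
\]
Each term is a convex function of a count. We choose $T_1$ by Lemma~\ref{lem:round} with $\eta=1/2$, or take $T_1=\varnothing$ if $q=0$.

To bound $f(T_1)$, evaluate $F$ at $q/k$ times the indicator vector of an optimal committee. A prefix containing $x$ members of that committee contributes
\[
\E\big[(s-\Bin(q,x/k)-Y_t)_+\big]\le(s-x)_++\E\big[(s-\Bin(q,s/k)-Y_t)_+\big],
\]
by a monotone coupling of the two binomials. By Eq.~(\ref{eq:gaps}), the second terms sum to at most $(M+1)\beta(s,k)$ for each voter. The first terms add up to $\opt$ minus the contribution of the prefixes of length $t\le s-2$, each of which is at least $s-t$. The expected score is therefore at most
\[
\opt+(m+1)\beta(s,k)+\sum_{t=0}^{s-2}t+\frac12\ \le\ \opt+(m+1)\beta(s,k)+\frac{s^2}2 .
\]
Finally, we pick the $\ell$ remaining members by the method of conditional expectations, as in the \textsc{Banzhaf} algorithm~\cite{FLPT,MSW}. This only requires hypergeometric probabilities.
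\end{proof}

\subsection{Lower Bound}
We first show that the error in Theorem~\ref{thm:perm} is negligible for every division of the seats.

\begin{lemma}
\label{lem:logconcave}
Let $0\le\ell\le k$ and $g_i=\E[(s-i-\Bin(k-\ell,s/k))_+]$. Then
\[
\sum_{i=0}^\ell(g_i-\delta\sigma_s)_+\ge\big(1-16\sqrt\delta\big)\sum_{i=0}^\ell g_i .
\]
\end{lemma}
\begin{proof}
The sequence $g_i$ is non-increasing, and $g_0\ge H_s(s)\ge\sigma_s/5$. It is also log-concave, because it is obtained by convolving the binomial distribution with the log-concave sequence $j\mapsto j_+$. Let $b\ge1$ be the number of indices $0\le i\le\ell$ with $g_i\ge g_0/2$. Then $\sum_{i=0}^\ell g_i\ge bg_0/2$, and log-concavity gives $g_i\le2^{-\lfloor i/b\rfloor}g_0$ for $i\le\ell$. Hence
\[
\sum_{i=0}^\ell\min(g_i,\delta\sigma_s)\le\sum_{i=0}^\ell\sqrt{5\delta g_0g_i}\le\frac{\sqrt{5\delta}\;bg_0}{1-2^{-1/2}}\le16\sqrt\delta\sum_{i=0}^\ell g_i .\qedhere
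\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sborda}, second part]
Apply Theorem~\ref{thm:perm} with $16\sqrt\delta\le\varepsilon/2$. Add $M$ dummy candidates common to all voters, so that $m=|\K|+M$. Voter $v$ ranks first the critical candidates with $\pos_v(c)\le s$, then the dummy candidates in uniformly random order, and last the other critical candidates. Replace each voter by the same number of copies, with independent orders of the dummy candidates. A voter's cost lies in $[0,sm]$, and there are at most $2^m$ committees. By Hoeffding's inequality, polynomially many copies ensure that, with probability at least $9/10$, every committee has score within $1$ of its expectation over these orders.

On a ``YES'' instance, every voter ranks $s$ members of $T^*$ among her first $|\K|$ candidates, so $\opt\le k|\K|$.

On a ``NO'' instance, assume Eq.~(\ref{eq:sound}) holds. Consider a committee with $\ell$ dummy members and a set $T_1$ of $k-\ell$ critical members. In Eq.~(\ref{eq:layers}), keep only the prefixes consisting of the voter's first block and $t$ dummy candidates, for $0\le t\le M$. By Eq.~(\ref{eq:gaps}), Eq.~(\ref{eq:sound}), and Lemma~\ref{lem:logconcave}, the expected score is at least
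\[
\frac{M+1}{\ell+1}\sum_{i=0}^\ell\frac1n\sum_{v\in\V}\big(s-i-M_v(T_1,s)\big)_+\ge\frac{M+1}{\ell+1}\sum_{i=0}^\ell(g_i-\delta\sigma_s)_+\ge\Big(1-\frac\varepsilon2\Big)(M+1)\beta(s,k).
\]
Proposition~\ref{prop:beta} below gives $\beta(s,k)\ge1/(8k)$. Taking $M$ to be a large enough polynomial in $|\K|$, we get $k|\K|\le(m/k)^\varepsilon$ and $(1-\frac\varepsilon2)(M+1)\beta(s,k)-1\ge(1-\varepsilon)(m+1)\beta(s,k)$. This completes the proof.
\end{proof}

\subsection{The Size of the Benchmark}
\begin{proposition}
\label{prop:beta}
For $1\le s<k$, we have $\frac{s\sigma_s}{5k}\le\beta(s,k)\le\frac{3s\sigma_s}{k}$. If $s\ge k/2$, then $\beta(s,k)=H_s(s)$.
\end{proposition}
\begin{proof}
The variable $U_\ell$ is distributed as $\Bin(\ell,p)$ with $p$ uniform in $[0,1]$. So the term for $\ell$ in the definition of $\beta$ equals $\int_0^1\chi(p)\,\mathrm{d}p$, where
\[
\chi(p)=\E\big[\big(s-\Bin(k-\ell,s/k)-\Bin(\ell,p)\big)_+\big].
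\]
This function is convex and non-increasing, and $\chi(s/k)=H_s(s)$. The integral is thus at least $\frac skH_s(s)\ge\frac{s\sigma_s}{5k}$.

If $s\ge k/2$, Jensen's inequality shows that the integral is at least $\chi(1/2)\ge H_s(s)$, which is the value for $\ell=0$. So $\beta(s,k)=H_s(s)\le\sigma_s/2\le s\sigma_s/k$.If $s<k/2$, take $\ell=\lfloor k/\sqrt s\rfloor$ and $Y=s-\Bin(k-\ell,s/k)$. Then $\E[Y^2]\le s+(\ell s/k)^2\le2s$. Since $\sum_{i\ge0}(Y-i)_+\le Y^2$ for integer $Y$, we get
\[
\beta(s,k)\le\frac{2s}{\ell+1}\le\frac{2s^{3/2}}{k}\le\frac{3s\sigma_s}{k}.\qedhere
\]
\end{proof}

\section{Conclusion}
We have shown that resampling an optimal committee gives the right approximation ratio for every OWA rule with non-increasing weights. Convexity of $W$ is used on both sides of the argument. Our results therefore do not cover committee scoring rules in general, such as rules where a voter cares only about her median or her worst representative.

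For Borda costs, we have found the best multiplicative guarantee for polynomially bounded weights, and the best additive guarantee for $s$-Borda. It would be interesting to describe the full trade-off between the two for other weights, and to derandomize Theorem~\ref{thm:perm}.

Finally, we do not resolve the question of~\cite{MSW} on the best constant for the approximate core. The upper bound has since been lowered to $4.911$~\cite{SNL}, but the optimal constant remains open.

\appendix
\section{Binomial Estimates: Proof of Lemma~\ref{lem:binomial}}
\label{app:binomial}
Write $\sigma=\sigma_x$ and $Y=x-Z$. We have $\sigma^2\ge(k-1)/k\ge1/2$, and so $\E[Y^4]\le3\sigma^4+\sigma^2\le5\sigma^4$. H\"older's inequality gives $\E[Y^2]^3\le\E[|Y|]^2\,\E[Y^4]$. Hence $\sigma/\sqrt5\le\E[|Y|]\le\sigma$, and the bounds on $H_x(x)=\E[|Y|]/2$ follow.

For $|y|\le1$ and $t\ge0$, we have $e^{ty}\le1+ty+t^2e^ty^2$. Applying this to each of the $k$ centered Bernoulli summands of $Y$ gives $\E[e^{tY}]\le\exp(t^2e^t\sigma^2)$. Now take $t=\theta/\sigma\le2\theta$.

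\section{Calculations for Table~\ref{tab:examples}}
\label{app:examples}
We first check the remark after Theorem~\ref{thm:ratio}. Suppose the non-zero weights are within a polynomial factor of each other. If $w_k>0$, then $k^{-C}W(0)=o(W(x))$ uniformly in $x<k$, for a large enough $C$. If $w_k=0$, let $x$ be the last index with $w_x>0$. Then $W(x)=0$, while $\Wh(x)\ge\sigma_xw_x/5$ is much larger than $k^{-C}W(0)$.

\paragraph{Weights $k-i+1$.} Here $W(x)=(k-x)(k-x+1)/2$ and $\Wh(x)=W(x)+\sigma_x^2/2$. The ratio $1+\frac{x}{k(k-x+1)}$ is largest at $x=k-1$, so $\rho=\frac32-\frac1{2k}$.

\paragraph{Weights $1/(i(i+1))$.} Here $W(x)=\frac1{x+1}-\frac1{k+1}$. Using $\E\big[\frac1{\Bin(k,p)+1}\big]=\frac{1-(1-p)^{k+1}}{(k+1)p}$, we get
\[
\frac{\Wh(x)}{W(x)}=\Big(1+\frac1x\Big)\Big(1-\Big(1-\frac xk\Big)^k\Big).
\]
This is at most $5/4$ for $x\ge4$. Among $x\in\{1,2,3\}$, the largest limit is $\frac32(1-e^{-2})$, at $x=2$.

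\paragraph{Weights $\exp(-i^\gamma)$.} We round the weights to rationals with small relative error. Suppose $\gamma\le1/2$. After index $x$, the next $\min(\lfloor\sqrt x\rfloor,k-x)\ge\sigma_x/2$ weights are all $\Omega(w_x)$, so the steepness is bounded. Suppose instead that $\gamma>1/2$. For fixed $x$ and $k\to\infty$, we have $W(x)=O(x^{1-\gamma}w_x)$ and $\Wh(x)=\Omega(\sqrt x\,w_x)$, while $W(0)/k\to0$. Taking $x$ to be a large constant satisfies both hypotheses of Theorem~\ref{thm:ratio} for any $a'$.

\paragraph{Weights $1$ and $\xi$.} Let $S_0=\frac{\sigma_s}{\xi(k-s)}$, which is the term for $x=s$ in the steepness. For $x>s$, the term is $\sigma_x/(k-x)\le1$. For $x<s$, it is at most $\frac{\sigma_s+\sqrt{s-x}}{\xi(k-s)+s-x}\le S_0+1$. So the steepness is bounded if $S_0$ is. If $S_0\to\infty$, then $\Wh(s)\ge\sigma_s/5$ is much larger than both $W(s)$ and $k^{-2}W(0)$, and both parts of Theorem~\ref{thm:ratio} apply for any $a'$.

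\end{document}
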